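# PARRY'S MAP IS AN ISOMORPHISM FOR EVERY IRRATIONAL ROTATION

Claude

*Autonomous unpublished manuscript*

Let $(Y_n)_{n\in\mathbf Z}$ be the stationary walk which applies an ergodic transformation $T$ or stays put, according to a fair sign $\varepsilon_n$. For any function $h$ with values in $\{-1,1\}$, the signs $h(Y_{n-1})\varepsilon_n$ are again independent and fair. We prove that they determine the walk whenever $T$ is an irrational rotation of the circle and $h=1$ exactly on an arc. Hence the map proposed by Parry in 1996 is an isomorphism from the skew product $[T,\mathrm{Id}]$ onto the one-sided Bernoulli shift for every irrational angle. This was known only for a null set of angles. The analogous statement is false for almost every rotation in dimension at least two, although a generic Borel $h$ works in every dimension. We also obtain explicit isomorphisms for weakly mixing transformations such as Chacon's.

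**0. Introduction.** Let $T$ be an invertible ergodic transformation of a standard probability space $(X,\lambda)$, and let $(\varepsilon_n)_{n\in\mathbf Z}$ be independent fair signs. Take $Y_0$ with law $\lambda$, independent of these signs. Define $(Y_n)_{n\in\mathbf Z}$ by $Y_n=TY_{n-1}$ if $\varepsilon_n=1$ and $Y_n=Y_{n-1}$ otherwise. Write $\mathcal F_n=\sigma(Y_n)\vee\sigma(\varepsilon_k:k\le n)$.

We call any measurable $h:X\to\{-1,1\}$ a *colouring*, and we set $\eta_n=h(Y_{n-1})\varepsilon_n$. For every $n$,

- $\eta_n$ is a fair sign, independent of $\mathcal F_{n-1}$;
- $\mathcal F_n=\mathcal F_{n-1}\vee\sigma(\eta_n)$;
- the walk advances at time $n$ if and only if $\eta_n=h(Y_{n-1})$.

The colouring is *generating* if the natural filtration $(\mathcal F^\eta_n)$ of $\eta$ equals $(\mathcal F_n)$. Triviality of the tail $\mathcal F_{-\infty}$ does not ensure this: a constant colouring always loses $Y_0$.

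Brossard and Leuridan [1] studied the information lost when fair signs are multiplied by predictable signs. For rules with finite memory, they showed, following Rosenblatt [10], that nothing is lost exactly when some word sends all states to the same state. Choosing a rule with this property on a finite graph is the road colouring problem, solved by Trahtman [11]. In our setting no word can merge points of different $T$-orbits, so another mechanism is needed.

The question is also an isomorphism problem. The passage from $((\varepsilon_{-k})_{k\ge0},Y_0)$ to the same pair at time $-1$ is the two-to-one skew product $[T^{-1},\mathrm{Id}]$. The colouring is generating if and only if $(\eta_{-k})_{k\ge0}$ defines an isomorphism from this skew product onto the one-sided Bernoulli shift. All the classes of examples below are stable under $T\mapsto T^{-1}$.

For a rotation of the circle by $\theta$, Parry [9] proposed the map given by an arc of length $\theta$. He proved that it is an isomorphism when $\theta$ is extremely well approximated by rationals. Hoffman and Rudolph [7] then showed, nonconstructively, that some isomorphism exists for every irrational $\theta$. Leuridan [8] weakened Parry's condition, but the resulting set of angles still has measure zero. He left open whether Parry's map is an isomorphism for every irrational angle.

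We address three questions.

- Is Parry's colouring always generating, and how fast is the information recovered?
- What happens for rotations in higher dimension?
- Can a colouring be generating when $T$ has no eigenfunctions?

The first part reduces these questions to counting the disagreements between two walks. The second part settles Parry's problem: every arc is generating, for every irrational angle. For angles of bounded type, the error after $n$ signs is of exact order $1/\log n$.

The third part shows that dimension one is critical. In dimension at least two, balls and boxes lose a diffuse variable for almost every rotation. Nevertheless every ergodic rotation of an infinite compact group has generating colourings. Finally, the natural colouring of Chacon's transformation is generating, as is that of a whole class of rank-one transformations.

**1. General results on the lost information.** All σ-fields are completed. The letters $c$ and $C$ denote positive constants which may change from line to line.

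*1.1. Two walks driven by the same signs.* Let $Y'_0$ have law $\lambda$ and be independent of all the previous variables. For $n\ge1$, put $Y'_n=TY'_{n-1}$ if $\eta_n=h(Y'_{n-1})$, and $Y'_n=Y'_{n-1}$ otherwise. Given $\eta_1,\dots,\eta_n$, the points $Y_n$ and $Y'_n$ are independent and have the same law. Unconditionally, each has law $\lambda$.

Call $t\ge0$ a *split* if $h(Y_t)\ne h(Y'_t)$. Just after a split exactly one walker advances, each with probability $1/2$, whatever the past. At other times they advance together with probability $1/2$, and otherwise both stay. Set
$$s_t=P[t\text{ is a split}],\qquad N_n=s_0+\dots+s_{n-1}.$$
The best guess of $h(Y_n)$ from $\eta_1,\dots,\eta_n$ is wrong with a probability between $s_n/2$ and $s_n$.

PROPOSITION 1. *The sequence $(s_n)$ is nonincreasing, so $s_n\le N_n/n$. If it tends to $0$, then*
$$\mathcal F_0^\eta=\sigma(\varepsilon_k:k\le0)\vee\sigma\big(h(T^{-i}Y_0):i\ge0\big).$$

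PROOF. By conditional independence and stationarity,
$$2s_n=1-\mathbf E\big[\mathbf E[h(Y_0)\mid\eta_{-n+1},\dots,\eta_0]^2\big].$$
This decreases with $n$. If the limit is $0$, then $h(Y_k)$ is $\mathcal F_k^\eta$-measurable for every $k$, and hence so is $\varepsilon_k=h(Y_{k-1})\eta_k$.

The sequence $(Y_k)_{k\le0}$ visits every point $T^{-i}Y_0$, $i\geq0$, at times which can be read from $(\varepsilon_k)_{k\le0}$. This gives one inclusion. The same observation gives the other. □

*1.2. The case of a rotation.* Here $X=G$ is an infinite compact metrizable abelian group with Haar probability $\lambda$. We take $Ty=y+\theta$, where $\theta$ generates a dense subgroup. For $D\in G$, put
$$A_D=\{y:h(y)\ne h(y+D)\},\qquad \Gamma=\{D:\lambda(A_D)=0\}.$$
Thus $\Gamma$ is the closed group of periods of $h$.

COROLLARY 2. *If $s_n\to0$, then $\mathcal F^\eta_0=\sigma(\varepsilon_k:k\le0)\vee\sigma(Y_0\bmod\Gamma)$. The law of $Y_0$ given $\eta$ is then uniform on $Y_0+\Gamma$, and $h$ is generating if $\Gamma=\{0\}$.*

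PROOF. For each character $\chi$, the ergodic theorem gives, for almost every $y$,
$$\frac1n\sum_{i<n}h(y-i\theta)\chi(i\theta)\longrightarrow\hat h(\chi)\chi(y).$$
So the sequence $(h(y-i\theta))_{i\ge0}$ determines $\chi(y)$ whenever $\hat h(\chi)\neq0$. The common kernel of these characters is $\Gamma$. Conversely, the sequence depends only on $y\bmod\Gamma$, up to a null set. It remains to apply Proposition 1 and to note that $(\eta_k)_{k\ge1}$ is independent of $\mathcal F_0$. □

The difference $D_t=Y'_t-Y_t$ is initially uniform. It changes only after splits, by $\theta$ or $-\theta$ with equal probabilities. The time $t$ is a split if and only if $Y_t\in A_{D_t}$.

Call a maximal time interval on which $D_t$ is constant a *stretch*. Let $\Lambda_u$ be the length of the $u$th stretch and $D^{(u)}$ the value of $D_t$ on it. Put $\Lambda_u=0$ if that stretch does not exist.

A *gap bound* is a Borel function $g:G\to\{1,2,\dots,\infty\}$ such that, whenever $g(D)<\infty$, any $g(D)$ consecutive points of any orbit meet $A_D$.

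LEMMA 3. *If $g$ is a gap bound and $U\subset G$ is Borel, then*
$$\mathbf E[\min(\Lambda_u,n);\,D^{(u)}\in U]\le\int_U\min(2g,n)\,d\lambda .$$

PROOF. Let $\lambda_u$ be the law of $D^{(u)}$, restricted to the event that the $u$th stretch exists. The first of these measures is $\lambda$, and
$$\lambda_{u+1}\le\tfrac12(\lambda_u*\delta_\theta+\lambda_u*\delta_{-\theta}).$$
Hence $\lambda_u\le\lambda$ for all $u$.

Within a stretch of value $D$, a split is reached after at most $g(D)-1$ joint advances. Each advance takes mean time $2$. Given the past at its beginning, the stretch therefore has mean length at most $2g(D)$. We conclude by Jensen's inequality. □

COROLLARY 4. *If some gap bound is integrable near $0$, the law of $Y_0$ given $\eta$ is almost surely diffuse.*

PROOF. At most $n$ stretches meet $[0,n)$. Thus $\frac1n\sum_{t<n}P[D_t\in U]\le2\int_Ug\,d\lambda$.

The law of $Y_0$ given $\eta_{-n+1},\dots,\eta_0$ converges weakly, almost surely, to its law $\mu$ given $\eta$. For every open neighbourhood $U$ of $0$, Fatou's lemma yields
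$$\mathbf E[(\mu\otimes\mu)\{y'-y\in U\}]\le\liminf_nP[D_n\in U]\le2\int_Ug\,d\lambda.$$
Letting $U$ shrink to $\{0\}$ shows that $\mu\otimes\mu$ gives no mass to the diagonal. □

**2. Rotations of the circle: main results.** In this part $G=\mathbf R/\mathbf Z$, the angle $\theta$ is irrational, and $h$ is a right-continuous step function with $b\ge2$ jumps. Its group of periods $\Gamma$ is finite. We write $\|x\|$ for the distance from $x$ to $\mathbf Z$.

Let $1=q_1<q_2<\cdots$ be the distinct continued fraction denominators of $\theta$. For $j\ge2$, put $\delta_j=\|q_{j-1}\theta\|$. The $\delta_j$ decrease. We use the classical facts
$$\|i\theta\|\ge\delta_j\ \ (0<i<q_j),\qquad q_j\delta_j\ge\tfrac12,\qquad q_1+\dots+q_j\le4q_j. \tag{1}$$
The last one follows from $q_{j+2}\ge2q_j$. Let $\kappa(n)$ be the number of indices $j\ge2$ with $q_j^4\le n$. It tends to infinity for every irrational $\theta$.

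*2.1. The main result.*

THEOREM 5. *Whenever $\kappa(n)\ge1$,*
$$s_n\le\frac{b\,2^{b+6}}{\kappa(n)}.$$
*Consequently, the law of $Y_0$ given $\eta$ is uniform on the finite set $Y_0+\Gamma$.*

A proper arc has no nonzero period, so we obtain the following.

COROLLARY 6. *For every irrational $\theta$ and every arc of length strictly between $0$ and $1$, the colouring equal to $1$ on the arc and $-1$ elsewhere is generating. In particular, Parry's map is an isomorphism for every irrational angle.*

The proof compares two estimates on the measure
$$\nu_n(B)=\sum_{t<n}P[t\text{ is a split},\ D_t\in B],$$
whose total mass is $N_n$. The first says that the differences seen at splits are nearly uniform. The second says that a split with a small difference uses up a long time.

LEMMA 7. *Let $\psi_j(D)=\max(0,1-\|D\|/\delta_j)$. Then $\nu_n(\psi_j)\ge\delta_jN_n-q_j^3/3$.*

PROOF. Let $e_m(x)=e^{2\pi imx}$, with $m\ne0$. Conditioning at each step gives
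$$\mathbf E[e_m(D_n)]-\mathbf E[e_m(D_0)]=(\cos 2\pi m\theta-1)\,\nu_n(e_m).$$
Since $D_0$ is uniform, $|\nu_n(e_m)|\le1/(2\sin^2\pi m\theta)$.

The function $\psi_j$ has integral $\delta_j$. Its other Fourier coefficients satisfy
$$0\le\hat\psi_j(m)=\frac{\sin^2(\pi mq_{j-1}\theta)}{\pi^2m^2\delta_j}\le\frac{q_{j-1}^2\sin^2(\pi m\theta)}{\pi^2m^2\delta_j}.$$
Summing over $m\neq0$, we find $|\nu_n(\psi_j)-\delta_jN_n|\le q_{j-1}^2/(6\delta_j)$. By (1), this is at most $q_j^3/3$. □

LEMMA 8. *Let $t=t_0$ be a split, and let $t_1<t_2<\cdots$ be the following splits, taken infinite when they do not exist. Given the past at time $t$, with probability at least $2^{-b}$ one has*
$$t_{2b}-t\ge q_j\quad\text{for every } j\ge2\text{ such that }\|D_t\|\le\delta_j.$$

PROOF. Require, for each $r<b$ with $t_{2r+1}<\infty$, that different walkers advance after $t_{2r}$ and after $t_{2r+1}$. This prescribes at most $b$ fair signs, so it has conditional probability at least $2^{-b}$.

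Suppose it holds and $t_{2b}<\infty$. Then $D_{t_{2r}}=D_t$ for $0\le r\le b$. Moreover, the first walker advances at least once between $t_{2r}$ and $t_{2r+2}$. Hence there are integers
$$0=i_0<i_1<\dots<i_b\le t_{2b}-t$$
such that all the points $Y_{t_{2r}}=Y_t+i_r\theta$ belong to $A_{D_t}$.

A point $y$ belongs to $A_D$ only if $h$ jumps on the short arc between $y$ and $y+D$. So $A_D$ is covered by $b$ half-open arcs of length $\|D\|$. Two of our $b+1$ points lie in the same arc. This gives $r'<r$ with $\|(i_r-i_{r'})\theta\|<\|D_t\|$. If $\|D_t\|\le\delta_j$, then (1) forces $i_r-i_{r'}\ge q_j$. □

PROOF OF THEOREM 5. Put $J=\kappa(n)+1$ and $Q=q_J$, so that $Q^4\le n$. Let $\gamma(D)$ be the largest $q_j$ with $2\le j\le J$ and $\|D\|\le\delta_j$, or $0$ if there is none. We estimate $\nu_n(\gamma)$ in two ways.

*Step 1: upper bound.* To each split $t<n$, attach the time interval $[t,\min(t_{2b},t+Q))$, with $t_{2b}$ as in Lemma 8. These intervals lie in $[0,n+Q)$, and no time belongs to more than $2b$ of them. Their total length is therefore at most $2b(n+Q)\le4bn$.

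By Lemma 8, the interval attached to $t$ has conditional mean length at least $2^{-b}\gamma(D_t)$. Thus
$$\nu_n(\gamma)\le b\,2^{b+2}n.$$

*Step 2: lower bound.* The last inequality in (1) gives $\gamma\ge\frac14\sum_{j=2}^Jq_j\psi_j$. By Lemma 7 and (1),
$$\nu_n(\gamma)\ge\frac14\sum_{j=2}^J\Big(\frac{N_n}2-\frac{q_j^4}3\Big)\ge\frac{\kappa(n)N_n}8-\frac{Q^4}3 .$$

*Step 3: conclusion.* The two bounds imply $\kappa(n)N_n\le b\,2^{b+6}n$. Apply Proposition 1 and Corollary 2. □

REMARK. Corollary 6 can be read in the other direction. The sequence $\varepsilon$ is the image of $\eta$ under a homogeneous transformation in the sense of [1]. The information lost by that transformation is exactly one uniform point of the circle, namely $Y_0$.

*2.2. The speed of recovery.* Recall that $\theta$ has bounded type if its partial quotients are bounded.

PROPOSITION 9. *If $\theta$ has bounded type, then $c/\log n\le s_n\le C/\log n$ for all large $n$.*

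PROOF. Here $\kappa(n)\ge c\log n$. So the proof of Theorem 5 gives $ns_n\le N_n\le Cn/\log n$.

The function $D\mapsto\lambda(A_D)$ is continuous, $\Gamma$-periodic and positive off $\Gamma$. It equals $b\|D\|$ near $0$. Hence $\lambda(A_D)\ge c\operatorname{dist}(D,\Gamma)$. Also, $A_D$ consists of at most $b$ arcs.

For an angle of bounded type, any $C/\ell$ consecutive orbit points meet every arc of length $\ell$. We therefore have a gap bound $g(D)\le C/\operatorname{dist}(D,\Gamma)$. Lemma 3 gives $\mathbf E[\min(\Lambda_u,n)]\le C\log n$.

If $[0,n)$ contains fewer than $k$ splits, it is covered by the first $k$ stretches. By Markov's inequality this has probability at most $Ck\log n/n$. Taking $k=\lfloor n/(2C\log n)\rfloor$ shows that $N_n\ge cn/\log n$.

Finally, $N_{Kn}\le N_n+Kn\,s_n$ by monotonicity. A sufficiently large fixed integer $K$ gives the lower bound on $s_n$. □

*2.3. Links with earlier work.* Parry [9] required $\inf_q q^44^{q^2}\operatorname{dist}(\theta,q^{-1}\mathbf Z)=0$. Leuridan [8] replaced this by $\inf_qq^4\operatorname{dist}(\theta,q^{-1}\mathbf Z)=0$, and then by a slightly weaker condition on the continued fraction. These conditions ask for individual rational approximations of exceptional quality. In Theorem 5, every convergent contributes the same fixed amount to Step 2, and only their number matters.

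Hoffman and Rudolph [7] characterize the one-sided Bernoulli shift among uniformly $p$-to-one endomorphisms. Their theorem gives the existence of some generator. It does not decide whether a prescribed partition generates, and we do not use it.

The comparison of two copies driven by the same innovations comes from [1, Theorem 6]. The fact that the offset between two such walkers is a simple random walk, indexed by their disagreements, also underlies the edit distance embedding of Chakraborty, Goldenberg and Koucký [3].

**3. Other transformations.**

*3.1. Loss of information in higher dimension.* Let $G=\mathbf R^d/\mathbf Z^d$. Call a unit vector $v$ a *normal* of $h$ if there are $z$ and $r>0$ such that $h$ takes opposite constant values on the open balls $B(z+rv,r)$ and $B(z-rv,r)$. If $h=1$ exactly on a small ball or a small box, its normals span $\mathbf R^d$.

THEOREM 10. *Suppose that $d\ge2$ and that the normals of $h$ span $\mathbf R^d$. Then, for almost every $\theta$, the law of $Y_0$ given $\eta$ is almost surely diffuse.*

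PROOF. *Step 1: the sets $A_D$ contain boxes.* Fix a basis of normals. Every $D\in\mathbf R^d$ satisfies $\langle D,v\rangle\ge c|D|$ for one of these normals or its opposite. Let $z$ and $r$ correspond to this $v$. Suppose that $|D|<rc/2$ and
$$|\langle w,v\rangle|\le c|D|/4,\qquad |w|^2\le rc|D|/8.$$
A point $z+x$ lies in $B(z\pm rv,r)$ exactly when $|x|^2<\pm2r\langle x,v\rangle$. It follows that $z-D/2+w$ lies in one ball and $z+D/2+w$ in the other.

Thus, for large $j$ and $2^{-j-1}<|D|\le2^{-j}$, the set $A_D$ contains a translate of one of $d$ boxes depending only on $j$. Each box has one side of length $c2^{-j}$ and $d-1$ sides of length $c2^{-j/2}$.

*Step 2: a gap bound.* Rescale and rotate a fixed smooth probability density to obtain a density $F$ supported in such a box. Since the original Fourier transform decays rapidly, counting lattice points in the dual box and its dilates gives, with $p=7/8$,
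$$\sum_{m\in\mathbf Z^d}|\hat F(m)|^p\le C2^{j(d+1)/2}.$$
Put $S_F(\theta)=\sum_{m\ne0}|\hat F(m)|/\|m\cdot\theta\|$. Expanding in Fourier series, we have for every $y$
$$\sum_{i<n}F(y+i\theta)\ge n-S_F(\theta).$$
Let $S_j$ be the sum of $S_F$ over the $d$ boxes. Then $g(D)=1+\lfloor S_j(\theta)\rfloor$ is a gap bound on the $j$th annulus.

*Step 3: integrability.* For $m\ne0$, the integral of $\|m\cdot\theta\|^{-p}$ over $\theta$ is finite and does not depend on $m$. Since $p<1$,
$$\int\Big(\sum_j2^{-jd}S_j(\theta)\Big)^pd\theta\le C\sum_j2^{j((d+1)/2-dp)}=C\sum_j2^{j(4-3d)/8}<\infty.$$
So $g$ is integrable near $0$ for almost every $\theta$. Corollary 4 applies. □

*3.2. Generic colourings.* We return to an arbitrary group $G$ as in Section 1.2. The colourings, modulo null sets, form a complete metric space for the distance $\lambda(h\ne h')$.

THEOREM 11. *For every ergodic rotation of $G$, the generating colourings contain a dense $G_\delta$ set.*

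Thus an isomorphism with the one-sided Bernoulli shift can always be obtained from a rule which looks only at the current position.

PROOF. *Step 1: reduction.* For each character $\chi$, the condition $\hat h(\chi)\ne0$ is open. It is also dense: when the coefficient vanishes, change the sign of $h$ on a small set where $h\bar\chi$ is nearly constant. There are countably many characters, so a generic colouring has $\Gamma=\{0\}$.

The quantity $s_n$ involves only the colours of the first $n+1$ orbit points of $Y_0$ and $Y'_0$. Hence $|s_n(h)-s_n(h')|\le2(n+1)\lambda(h\neq h')$, and the condition $\lim_n s_n<\alpha$ is open for each $\alpha>0$.

By Baire's theorem and Corollary 2, it is enough to do the following. Given $h$ and $\alpha>0$, we find $h'$ with $\lambda(h\ne h')\le3\alpha$ and $\lim_ns_n(h')\le4\alpha$.

*Step 2: a nearly periodic colouring.* Write $|\cdot|$ for the distance to $0$ in an invariant metric. Choose successively:

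- a continuous real function $\varphi$ with $\int|h-\varphi|\,d\lambda\le\alpha$;
- $r>0$ such that $|x-x'|\le2r$ implies $|\varphi(x)-\varphi(x')|\le1/2$;
- $K\ge1$ such that every point is within $r$ of one of $0,\theta,\dots,K\theta$;
- an integer $M\ge K/\alpha$, and an integer $q>K$ with $M|q\theta|\le r$.

Rokhlin's lemma provides a tower of height $Mq$ whose complement $R$ has measure at most $1/(Mq)$. For $y$ in its base, let $k(y)$ be the least $k\in\{0,\dots,K\}$ with $|y-k\theta|\le r$. Define an *address* $a:G\to\{0,\dots,q-1\}$ by
$$a(y+i\theta)\equiv k(y)+i\pmod q\quad(0\le i<Mq),\qquad a=0\text{ on }R.$$
For $x=y+i\theta$ in the tower, $x-a(x)\theta=y-k(y)\theta+lq\theta$ with $0\le l\le M$. So $|x-a(x)\theta|\le2r$.

Put $h'(x)=\operatorname{sgn}\varphi(a(x)\theta)$, with $\operatorname{sgn}0=1$. In the tower, $h'(x)\ne h(x)$ implies $|h(x)-\varphi(x)|\ge1/2$. Therefore $\lambda(h\ne h')\le2\alpha+\lambda(R)\le3\alpha$.

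Let $e(x)$ be the distance in $\mathbf Z/q\mathbf Z$ between $a(x+\theta)$ and $a(x)+1$. It vanishes except on $R$ and on the top level. On those two sets, both residues belong to $\{0,\dots,K\}$. Hence $\int e\,d\lambda\le2K/(Mq)$.

*Step 3: counting splits.* Run the two walks with the colouring $h'$, and put $Z_t=a(Y'_t)-a(Y_t)\bmod q$. At a split, $Z_t\ne0$. Up to an error of at most $e(Y_t)+e(Y'_t)$, the process $Z$ makes a fair step $\pm1$ after a split and stays put otherwise.

The function $f(z)=z(q-z)$, $0\le z<q$, is $q$-Lipschitz on $\mathbf Z/q\mathbf Z$. For $z\ne0$ it satisfies $\frac12(f(z+1)+f(z-1))=f(z)-1$. Since both walkers are uniformly distributed,
$$\mathbf E[f(Z_{t+1})]-\mathbf E[f(Z_t)]\le-s_t+2q\int e\,d\lambda\le-s_t+4\alpha .$$
As $f$ is bounded, $\lim_n s_n(h')\le4\alpha$. □

*3.3. Chacon's transformation and bounded rank one.* Fix an integer $A\ge2$. Define words by $B_0=0$ and
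$$B_{j+1}=B_j\,1^{a_{j,1}}B_j\cdots1^{a_{j,r_j-1}}B_j,\qquad2\le r_j\le A,\quad0\le a_{j,i}\le A.$$
Let $X\subset\{0,1\}^{\mathbf Z}$ consist of the sequences all of whose finite factors occur in some $B_j$, and let $T$ be the shift. This system is uniquely ergodic and has zero entropy (see [6]). The choice $B_{j+1}=B_jB_j1B_j$ gives Chacon's transformation, which is weakly mixing [2].

THEOREM 12. *For each of these systems, the colouring $h(u)=(-1)^{u_0}$ is generating, and $s_n=O(1/\log\log n)$. In particular, the skew product is isomorphic to the one-sided Bernoulli shift.*

Feldman and Rudolph [5] proved that the filtration is standard for every rank-one $T$. They also showed that standardness need not imply the Bernoulli property. Dong and Kanigowski [4] obtained the two-sided Bernoulli property for skew products with certain weakly mixing fibres, such as typical translation flows. To our knowledge, Theorem 12 is new for Chacon's transformation even as an existence statement.

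Below, the constants depend only on $A$. Put $L_j=|B_j|$, so that $2L_j\le L_{j+1}\le CL_j$. For each $j$, every $u\in X$ is a concatenation of copies of $B_j$, which we call blocks. They are separated by at most $A$ letters $1$, which we call spacers.

LEMMA 13. *For each $j$ there is $\ell\in[L_j,L_j+A^2]$ such that the starting positions $(p_r)_{r\in\mathbf Z}$ of the blocks in any such decomposition satisfy*
$$|p_{r'}-p_r-(r'-r)\ell|\le C\log(1+|p_{r'}-p_r|).$$

PROOF. Let $M_j=r_0\cdots r_{j-1}$ be the number of zeros in $B_j$. The ratio $L_j/M_j$ increases by at most $A^2/M_{j+1}$ at each step. Its limit $\rho$ therefore satisfies $0\le\rho M_j-L_j\le A^2$.

Define the *excess* of a word as its length minus $\rho$ times its number of zeros. It is additive, and it is bounded on the words $B_j$. A prefix of $B_l$ is made of at most $A$ copies of each $B_i$, $i\le l$, and at most $A^2l$ further letters $1$. Its excess is thus $O(l+1)$, and the same holds for every factor of $B_l$.

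A factor of $u$ of length at most $L_l$ meets at most two blocks of order $l$. So a factor of length $n\ge1$ has excess $O(\log(1+n))$. Take $\ell=\rho M_j$. □

PROOF OF THEOREM 12. Fix the starting sequences $u,u'\in X$. Let $I_t,I'_t$ be the positions of the walkers along them, and put $K_t=I'_t-I_t$. This offset makes a fair step $\pm1$ after each split and is otherwise constant.

Fix $j\ge j_0$, where $j_0$ is a large constant, and write $L=L_j$. In the first three steps we work in a window of $L^3$ consecutive times, conditionally on the past at its beginning.

*Step 1: targets.* Let $p_r$ and $p'_r$ be the starting positions of the blocks in $u$ and $u'$. Number them so that the walkers are initially within $2L$ of $p_0$ and $p'_0$. Let $r(t)$ be the least $r$ with $I_t<p_r+L$. For $m\in\mathbf Z$, define
$$\tau_t^m=p'_{r(t)+m}-p_{r(t)},\qquad k_m=\lfloor p'_0-p_0+m\ell\rfloor .$$
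The *target* $\tau^m$ changes only when $r(t)$ increases, and then by at most $A$. If $K_t=\tau^m_t$ and the first walker is inside a block, both walkers read the same letter, so $t$ is not a split.

Consecutive numbers $k_m$ differ by between $L$ and $2L$. By Lemma 13, there is an integer $w\le Cj$, smaller than $L$, such that $|\tau^m_t-k_m|\le w$ throughout the window, for every $k_m$ that the offset can reach.

Call a split *marked* if $K_t$ is one of the $k_m$. Let $N$ and $N^*$ be the expected numbers of splits and of marked splits in the window. Put $f(k)=(k-k_m)(k_{m+1}-k)$ for $k_m\le k\le k_{m+1}$. Then $0\le f\le L^2$. The mean increment of $f(K_t)$ is $-1$ at an unmarked split and at most $2L-1$ at a marked one. Hence
$$N^*\ge\frac{N-L^2}{2L}. \tag{2}$$

*Step 2: attempts.* Each marked split, say with offset $k_m$, starts an attempt in two phases. Write $\tau=\tau^m$. An attempt is *spoiled* if one of the requirements below is violated before the window ends.

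The first phase lasts until $|K-\tau|\le A$, and it may be empty. If it is not empty, we require the offset to step towards the target and not to return to $k_m$ during this phase. The quantity $K-\tau$ changes by at most $A+1$ at a time. So the phase is over by the time the offset has moved a distance $w$ in that direction. By the gambler's ruin formula, the requirement holds with probability at least $1/(2w)$. When it holds, no further marked split occurs in this phase.

The second phase lasts until $r(t)$ has increased by $2$. At each split with $K\ne\tau$, we require the offset to move towards $\tau$. At each split with $K=\tau$, we require the first walker to advance.

A split of the second kind occurs only when the first walker is on a spacer, so there are at most $2A$ of them. Each split of the first kind reduces $|K-\tau|$ by one. This distance starts at no more than $A$. It gains at most $A$ from the change of target and at most $2A$ from splits of the second kind. So the phase contains at most $6A$ splits, and its requirements hold with probability at least $2^{-6A}$.

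An attempt is therefore unspoiled with conditional probability at least $c/j$.

*Step 3: long runs.* During a completed second phase, the first walker crosses a whole block. This takes at least $L$ steps, of which at most $6A$ are splits. So the phase contains at least $L/(8A)$ consecutive times without a split.

Let $R$ count the maximal runs of times without a split which begin in the window and have at least $L/(8A)$ elements in it. An unspoiled attempt is followed by at most $6A$ further marked splits before such a run begins or the window ends. The number of unspoiled attempts is thus at most $(6A+1)(R+1)$. Together with (2), this gives
$$L\,\mathbf E[R]\ge\frac{cN}{j}-CL^2. \tag{3}$$

*Step 4: summing over scales.* Let $R_j(n)$ count the maximal runs without a split which have at least $L_j/(8A)$ elements in $[0,n)$. Add (3) over consecutive windows and integrate over $u,u'$. We obtain
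$$L_j\,\mathbf E[R_j(n)]\ge\frac{c\,(N_n-L_j^3)}{j}-\frac{Cn}{L_j}.$$
The runs are disjoint and the $L_j$ grow geometrically, so $\sum_jL_jR_j(n)\le16An$.

Sum over $j_0\le j\le J$, where $J$ is the largest index with $L_J^3\le n$. This gives
$$N_n\sum_{j=j_0}^J\frac1j\le Cn .$$
Since $J\ge c\log n$, we get $s_n\le N_n/n=O(1/\log\log n)$.

Finally, the entropy is zero, so the coordinates $(u_i)_{i\le0}$ determine $u$ almost surely. Proposition 1 shows that $h$ is generating. □

*3.4. Questions.* We have not found a necessary and sufficient condition for an arbitrary Borel colouring to be generating. For a rotation with $\Gamma=\{0\}$, is the divergence of $\int\lambda(dD)/\lambda(A_D)$ sufficient? Theorem 5 gives a positive answer for step functions on the circle.

Our proof on the circle uses the fact that each walker moves monotonically along a single orbit. We do not know whether arcs remain generating for a walk with two rationally independent steps.

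A last question concerns the converse of the isomorphism criterion. If $[T,\mathrm{Id}]$ is isomorphic to the one-sided Bernoulli shift, must some colouring of $X$ be generating, for $T$ or for $T^{-1}$ according to the direction of time? This would be a measurable form of the road colouring theorem. Theorems 11 and 12 prove it for rotations and for the rank-one systems above.
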